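# The Radiative Energy Limit of the Relativistic Kicked Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relativistic charge that gyrates in a uniform magnetic field, receives periodic electric kicks, and radiates between them has a global attractor at every field strength. We determine how the largest Lorentz factor on this attractor grows as the radiative damping per period, $\varepsilon$, tends to zero. Outside an explicit set of exceptional parameters it grows as $\varepsilon^{-\alpha}$, where $\alpha$ is one of $\frac12,\frac25,\frac27,\frac29,\dots$, selected by the wave number and the strength of the kicks. The upper bounds hold for all orbits, and matching lower bounds come from periodic orbits. For $\alpha=\frac12$ the leading constant is also found.

## I. Introduction

Zaslavskii *et al.* [1] discovered that a nonrelativistic charge, kicked in resonance with its gyration, can wander to high energy along a web of stochastic channels. The relativistic problem was taken up by Longcope and Sudan [2] and, for oblique propagation, by Karimabadi and Angelopoulos [3].

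Ashkenazy and Horwitz [4] added radiation. They built an approximate map for weak magnetic fields and found numerically that the web survives. In a sequel [5] they found a bounded attractor, also numerically, for very strong fields. Both papers describe the energy at weak field as growing without limit.

Much is known about the mechanisms of acceleration in the absence of radiation. A particle may be captured by a wave slower than light [6,7], or scattered each time it crosses resonance with that wave [8,9]. The passage through such resonances has a general theory [10,11]. Chernikov *et al.* [12] showed the importance of the phase velocity for the kicked particle without a magnetic field. With radiation, balancing the largest electric force against the synchrotron drag gives the familiar ceiling $\gamma\lesssim\varepsilon^{-1/2}$ [13]. To our knowledge, these works leave open which energies the radiating kicked particle can actually sustain.

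We answer this question for the equations of motion of Ref. [4], without their weak-field approximation of the position. The ceiling $\varepsilon^{-1/2}$ is reached only when capture by a moving wave is possible. Otherwise the limit is $\varepsilon^{-2/(2j+3)}$, where $j$ is the least number of waves of the packet whose beat travels at a nonzero speed below that of light. The precise statement is in Sec. V.

## II. Model

We measure time in units of the kick period $T$, length in units of $cT$, and momentum in units of $m_0c$. With $u=u_x+iu_y$ and $\gamma=(1+|u|^2)^{1/2}$, the equations are

$$\dot x=\frac{u_x}{\gamma},\qquad \dot u=\frac{i\omega u}{\gamma}-\varepsilon\gamma u+f(x)\sum_n\delta(t-n),\qquad f(x)=K\sin\kappa x .\tag{1}$$

Here $\omega=\Omega T$, $\kappa=kcT$ and $\varepsilon=T/\tau_0$, where $\Omega$ is the gyration frequency, $k$ the wave number and $\tau_0$ the radiative decay time. All four parameters are positive. Between kicks, $u=e^{i\phi}\sinh q$ turns Eq. (1) into Eqs. (17) and (18) of Ref. [4], which coincide with the Landau–Lifshitz equation for this field. As in Ref. [4], radiation during a kick is neglected.

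Let $F$ be the exact map of $(x \bmod 2\pi/\kappa,\,u)$ from just before one kick to just before the next. Between kicks $d|u|^{-1}/dt\ge\varepsilon$, so $F$ sends the whole phase space into the compact set $B=\{|u|\le1/\varepsilon\}$. The set $\mathcal A=\bigcap_nF^n(B)$ therefore attracts all orbits uniformly. It consists of the orbits defined for all real $t$, which we call complete. We study

$$\Gamma(\varepsilon)=\max_{\mathcal A}\gamma .$$

If $u_{\max}=\max_{\mathcal A}|u|$, then $u_{\max}^{-1}\ge(u_{\max}+K)^{-1}+\varepsilon$, and hence

$$\varepsilon u_{\max}^2\le K .\tag{2}$$

The train of kicks is a sum of waves with phases $\theta_m=\kappa x-2\pi mt$. Their phase velocities, and the thresholds for capture by them, are

$$\beta_m=\frac{2\pi m}{\kappa},\qquad K_m=\frac{\omega}{\sqrt{1-\beta_m^2}}\quad(0<\beta_m<1).$$

We assume throughout that $\kappa/2\pi$ is neither an integer nor the reciprocal of an integer, and that $K\ne K_m$ for all $m$. Let $j$ be the least integer with $j\kappa>2\pi$, and put

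$$\beta_*=\frac{2\pi}{j\kappa}=\cos\phi_*,\qquad 0<\phi_*<\frac\pi2 .$$

For $j\ge2$ we have $(j-1)\kappa<2\pi<j\kappa<4\pi$. The parameters $\kappa,\omega,K$ stay fixed, and from here on $c,C$ denote positive constants that may depend on them.

## III. The motion of a fast particle through the resonances

Let $b(t)=\frac12-\{t\}$ be the sawtooth of zero mean. The momentum

$$p=u-b(t)f(x)=re^{i\phi}$$

is continuous across the kicks, and solutions $(x,p)$ depend continuously on the initial state and time. By an *arc of size $\lambda$* we mean a piece of orbit of duration $O(\lambda)$ on which $\lambda/2\le r\le2\lambda$, where $\lambda$ is large and $\varepsilon\lambda^2=O(1)$. On such an arc Eq. (1) gives

$$\begin{aligned}\dot x&=\cos\phi+O(\lambda^{-1}),\\ \dot r&=g\cos\phi-\varepsilon r^2+O(\lambda^{-1}),\\ r\dot\phi&=\omega-g\sin\phi+O(\lambda^{-1}),\end{aligned}\tag{3}$$

where

$$g=f-bf'\cos\phi=K\sin\theta_0+K\sum_{m\ne0}\frac{\cos\phi}{\beta_m}\sin\theta_m .\tag{4}$$

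### A. Averaging

An *amplitude* is a sum $\rho=\sum_{|n|\le j}\rho_n(\phi,t)e^{in\kappa x}$ whose coefficients have period one in $t$ and are smooth in $\phi$, uniformly in $t$. We require $\rho_0$ to have zero time average. Put $\mathcal D=\partial_t+\cos\phi\,\partial_x$. The equation $\mathcal DS=\rho$ has the periodic solution

$$S_n=\frac1{1-e^{-i\nu}}\int_0^1e^{-i\nu t'}\rho_n(\phi,t-t')\,dt',\qquad \nu=n\kappa\cos\phi ,\tag{5}$$

with $S_0$ the primitive of $\rho_0$ of zero average.

An angle is *resonant for $\rho$* if there $\nu=2\pi m$ and $\rho_n$ contains the mode $e^{-2\pi imt}$, for some $n\neq0$ and $m$. By our assumption on $\kappa$, the denominators in Eq. (5) have only simple zeros in $\phi$. Thus $S$ is smooth in $\phi$ except at resonant angles. If $d$ is the distance to those angles, then $S,\partial_xS=O(1/d)$ and $\partial_\phi S=O(1/d^2)$. By Eq. (3),

$$\frac{dS}{dt}=\rho+O\!\left(\frac1{\lambda d^2}\right).\tag{6}$$

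Take first $\rho=g$, whose resonant angles are given by $\cos\phi=\beta_m$, including $m=0$. The corrected angle $\tilde\phi=\phi+r^{-1}S\sin\phi$ obeys

$$\tilde\phi-\phi=O\!\left(\frac1{\lambda d}\right),\qquad \frac{d\tilde\phi}{dt}=\frac\omega r+O\!\left(\frac1{\lambda^2d^2}\right).\tag{7}$$

Near $\cos\phi=\beta_m$ we may instead take $\rho=g-K\sin\theta_m$, which by Eq. (4) is not resonant there. This gives a corrected angle with

$$\tilde\phi-\phi=O(\lambda^{-1}),\qquad r\frac{d\tilde\phi}{dt}=\omega-K\sin\phi\sin\theta_m+O(\lambda^{-1}).\tag{8}$$

Call an angle *passing* if it is not resonant for $g$, or if $K|\sin\phi|<\omega$ there. In a fixed neighborhood of a passing angle, Eq. (7) or Eq. (8) gives $d\tilde\phi/dt\ge c/\lambda$. Since $\dot\phi=O(1/\lambda)$, an arc can travel from outside this neighborhood to its inner half only a bounded number of times. The time spent within distance $a\ge1/\lambda$ of the angle is therefore $O(\lambda a)$.

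Suppose now that *all resonant angles of $\rho$ are passing*. Let $\Theta_R=\Theta(\sqrt\lambda\,d/R)$, where $R\ge1$ and $\Theta$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. For fixed $l$, differentiate $\Theta_R(r/\lambda)^lS$ along the arc and use Eq. (6). Summation over dyadic ranges of $d$ gives, for large $\lambda$,

$$\left|\int\Theta_R\,(r/\lambda)^l\rho\,dt\right|\le\frac{C\sqrt\lambda}R+C\int_{d\ge R/\sqrt\lambda}\frac{dt}{\lambda d^2}\le\frac{C'\sqrt\lambda}R,\tag{9}$$

with constants independent of $R$. The time on which $\Theta_1\ne1$ is $O(\sqrt\lambda)$, so

$$\int(r/\lambda)^l\rho\,dt=O(\sqrt\lambda).\tag{10}$$

### B. Integration over a resonance

We next compute the effect of crossing a resonant angle of $g$. The reduction to a pendulum with a torque is standard [10]. We derive the form needed here, which includes radiation.

Label a state at time $t$ by its instantaneous Larmor circle,

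$$Y=(r,s,X),\qquad s=t-\frac{r\phi}\omega,\qquad X=x-\frac{p_y}\omega ,$$

with $\phi$ lifted to a bounded real interval. At a given time, $Y$ determines the state. Equations (1) and (3) give

$$\dot Y=g\,v(\phi)+O(\lambda^{-1}+\varepsilon\lambda^2),\qquad v(\phi)=\Big(\cos\phi,\ \frac{\sin\phi-\phi\cos\phi}\omega,\ 0\Big).\tag{11}$$

Fix $\phi_0$ with $\cos\phi_0=\beta_m$, and consider

$$\theta''=-\kappa\sin\phi_0\,(\omega-K\sin\phi_0\sin\theta),\qquad\theta(0)=\vartheta,\quad\theta'(0)=0 .\tag{12}$$

Call $\vartheta$ *regular* if $|\theta'(\tau)|\to\infty$. With $\zeta=-\theta\operatorname{sgn}\sin\phi_0$ and $a=K|\sin\phi_0|/\omega$, the energy integral reads

$$\zeta'^2=2\kappa\omega|\sin\phi_0|\,[U(\zeta)-U_0],\qquad U=\zeta-a\cos\zeta,\quad U_0=U(\zeta_0).$$

So regularity means that $U'(\zeta_0)>0$ and $U>U_0$ beyond $\zeta_0$, which is an open condition. For regular phases $|\theta'|$ grows linearly. Integration by parts then shows that

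$$J(\vartheta)=K\int_0^\infty\sin\theta(\tau)\,d\tau$$

converges locally uniformly, so $J$ is continuous. It has two further properties.

(J1) *If $a<1$, every phase is regular and $J$ takes both signs.* Using $U$ as the variable of integration, $J$ is a nonzero constant times $\int_0^\infty q(U_0+y)y^{-1/2}dy$, where $q=1-d\zeta/dU$. The function $q$ is smooth and $2\pi$-periodic, has zero mean, and is not identically zero. The integral multiplies each nonconstant Fourier mode by a nonzero number. Thus $J$, as a function of $U_0$, has zero mean and is not identically zero.

(J2) *For every $a$, $J$ is nonconstant on some interval of regular phases.* For $a\ge1$, the points just to the right of a local minimum of $U$ (of its critical point, if $a=1$) are regular. As $\zeta_0$ approaches that point, the solution lingers arbitrarily long near $\sin\zeta=-1/a$, and $|J|\to\infty$.

The crossing formula is as follows. *Let $\varepsilon\le\lambda^{-5/2}$. Suppose that at time $t_0$ one has $r=\lambda(1+o(1))$, $\phi=\phi_0+O(1/\lambda)$ and $\theta_m=\vartheta$, with $\vartheta$ in a compact set of regular phases. Followed forward $(+)$ or backward $(-)$, the orbit crosses the open interval of angles from $\phi_0$ to the adjacent resonant angle of $g$. On any fixed compact part of that interval, uniformly,*

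$$Y(t)=Y(t_0)\pm\sqrt\lambda\,J(\vartheta)\,v(\phi_0)+o(\sqrt\lambda)+O(\varepsilon\lambda^3).\tag{13}$$

To prove this, put $\tau=(t-t_0)/\sqrt\lambda$. By Eqs. (3) and (8), the pair $\big(\theta_m,\ \kappa\sqrt\lambda(\cos\tilde\phi-\beta_m)\big)$ satisfies the first-order form of Eq. (12) up to $o(1)$ on bounded intervals of $\tau$. By Gronwall's inequality it converges to $(\theta,\theta')$. On such intervals $\int(g-K\sin\theta_m)dt=O(1)$ by Eq. (6). The change of $Y$ up to $\tau=\tau_1$ is therefore

$$\sqrt\lambda\,v(\phi_0)\,K\int_0^{\tau_1}\sin\theta\,d\tau+o(\sqrt\lambda).$$

Given a large $R$, choose $\tau_1$ so large that $\phi-\phi_0\ge R/\sqrt\lambda$ at that moment. While $d\ge R/(2\sqrt\lambda)$, Eq. (7) gives $|\tilde\phi-\phi|\le Cd/R^2$ and $d\tilde\phi/dt\ge\omega/2r$. The orbit thus keeps moving away from $\phi_0$, and $\int dt/(\lambda d^2)=O(\sqrt\lambda/R)$ up to any fixed distance from the next resonance. By Eq. (6), the rest of $\int g\,v\,dt$ is $O(\sqrt\lambda/R)$.

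These bounds keep $r=\lambda(1+o(1))$, which justifies their use along the whole passage. Letting $\lambda\to\infty$ and then $R\to\infty$ proves the forward formula. The backward one follows in the same way, since $\theta(\tau)$ is even.

## IV. Derivation of the energy balance

### A. An approximately conserved energy

For $\varepsilon=0$ the variables $(x,p)$ follow the Hamiltonian

$$H=\sqrt{1+(p_x+bf)^2+p_y^2}+V(x),\qquad V=\frac K\kappa\cos\kappa x ,$$

with brackets $\{x,p_x\}=1$, $\{x,p_y\}=0$ and $\{p_x,p_y\}=-\omega$. The quantity $X$ commutes with every function. With radiation, $\dot X=O(\varepsilon r^2)$.

A *term of order $n\ge1$* is a function $r^{1-n}a(x,\phi,t)$, where $a$ is periodic in $t$, smooth in $\phi$, and a trigonometric polynomial of degree at most $n$ in $\kappa x$. Expanding the square root writes $H-r$ as an asymptotic series of such terms, beginning with $V+bf\cos\phi$. Derivatives in $x$ preserve the size of the remainders, and each derivative in $p$ gains a factor $1/r$.

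The bracket of terms of orders $n$ and $n'$ is a term of order $n+n'$, plus a term of order $n+n'+1$ proportional to $\omega$. Also, for $\chi$ of order $n$,

$$\{\chi,r\}=\cos\phi\,\partial_x\chi+\frac\omega r\,\partial_\phi\chi .$$

We use Lie transforms [14]. Let $\Phi^\sigma$ be the flow of a term $\chi$ of order $n$, at frozen $t$. For large $r$, the change of variables $\Phi^1$ replaces $H$ by

$$H\circ\Phi^1-\int_0^1(\partial_t\chi)\circ\Phi^\sigma\,d\sigma .$$

By Taylor's formula and the rules above, this has an expansion of the same kind. Orders below $n$ are unchanged, and $\mathcal D\chi$ is subtracted at order $n$.

For $n\le j-1$, choose $\chi$ by Eq. (5) to cancel the part of the order-$n$ term that has zero time average. No resonant angle occurs: $|\nu|<2\pi$, and the zero average removes the pole at $\nu=0$. After $j-1$ steps,

$$H=E(x,p)+r^{1-j}h(x,\phi,t)+O(r^{-j}),\qquad E=r+V(x)+O(r^{-1}),\tag{14}$$

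where $h$ has degree at most $j$ and zero time average.

The new variables differ from the old by $O(1/r)$ in $x$ and $O(1)$ in $p$. The transformation is periodic and Lipschitz in $t$, and it preserves $X$. It commutes with the symmetry $(x,p)\to(-x,-p)$ of Eq. (1), and $E$ is invariant under that symmetry.

The radiative force contributes $-\varepsilon r^2(1+O(1/r))$ to $\dot E$. Adding $\{E,H\}$, we obtain, in either set of variables,

$$\dot E=r^{1-j}\rho-\varepsilon r^2\big(1+O(r^{-1})\big)+O(r^{-j}),\qquad\rho=-\cos\phi\,\partial_xh .\tag{15}$$

For $j=1$ the resonant angles of $\rho$ are $\cos\phi=\beta_m$ with $m\ne0$. They are all passing if $K<K_1$. For $j\ge2$ the only possible resonant angles are $\cos\phi=\pm\beta_*$. They are not resonant for $g$, so they are passing for every $K$.

### B. The resonant coefficient

Let $j\ge2$, and let $C_\pm$ be the coefficient of $e^{i(j\kappa x-2\pi t)}$ in $h$ at $\phi=\pm\phi_*$. We show that $C_+\ne0$ except at finitely many $\kappa$.

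From each term of order $n$, keep only its top harmonic $e^{in\kappa x}$. The rest mass and the $\omega$-part of the bracket raise the order without raising the degree, so they do not affect these harmonics. The top harmonics therefore give the formal normal form, in powers of $K$, of the massless problem with $\omega=0$ and with $f$ replaced by $Ke^{i\kappa x}/2i$. This replacement is the one behind the semi-standard map of Greene and Percival [15].

In the reduced problem $p_y$ is constant. Starting from the free motion with $p=e^{i\phi_*}$, put $\xi=\beta_*t+\xi_0$ and $z=Ke^{i\kappa\xi}$. Seek a formal solution with coefficients of period one,

$$x=\xi+\sum_{n=1}^{j-1}x_n(t)z^n,\qquad p_x=\beta_*+\sum_{n=1}^{j}p_n(t)z^n ,$$

satisfying the equation for $x$ to order $j-1$ and that for $p_x$ to order $j$.

In the normal-form variables the orders $n<j$ are solved by constants, since $n\kappa\beta_*\ne0$. At order $j$ the left side is $\dot p_j+2\pi ip_j$, and a periodic solution exists exactly when $C_+=0$. Suppose that $C_+=0$, and transform this solution back to the original variables.

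At the kicks write $i\kappa(x-\xi)=y(z)=\sum_{n=1}^{j-1}y_nz^n$. From one kick to the next, $z$ is multiplied by $e^{2\pi i/j}$. With $z$ evaluated halfway between two kicks, the velocity between them is $\beta_*(1+D)$, where

$$D(z)=\frac j\pi\sum_{n=1}^{j-1}\sin\frac{n\pi}j\;y_nz^n .$$

To order $j-1$ the momentum there is $u_x=p_y\Pi(\beta_*+\beta_*D)$, with $\Pi(v)=v/\sqrt{1-v^2}$. Taking its jump at a kick multiplies the coefficient of $z^n$ by $2i\sin(n\pi/j)$, and the jump must equal $ze^{y}/2i$. After rescaling $z$ by a nonzero constant, this says that for $1\le n<j$ and $\beta=\beta_*$,

$$\sin\frac{n\pi}j\;[z^n]\,\frac{\Pi(\beta+\beta D)-\Pi(\beta)}{\beta\,\Pi'(\beta)}=[z^{n-1}]\,e^{y}.\tag{16}$$

At $n=j$ the sine vanishes. Hence $C_+=0$ forces $R_j(\beta_*)=0$, where

$$R_j(\beta)=[z^{j-1}]\,e^{y}.\tag{17}$$

Equation (16) determines $y_1,\dots,y_{j-1}$ successively as rational functions of $\beta$. At $\beta=0$ it becomes

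$$\frac j\pi\sin^2\frac{n\pi}j\;y_n=[z^{n-1}]e^y ,$$

so all $y_n$ are positive and $R_j(0)>0$. Thus $R_j$ is a nonzero rational function and has finitely many zeros. The first two cases are

$$R_2=\frac\pi2,\qquad R_3=\frac32\,y_1^2\left[1-\frac{3\sqrt3\,\beta^2}{2\pi(1-\beta^2)}\right].$$

There is no exception for $j=2$. For $j=3$ there is one, at $\kappa=\frac{2\pi}3\big(1+\frac{3\sqrt3}{2\pi}\big)^{1/2}$.

## V. Results

**Theorem.** *Fix $\kappa,\omega,K$ as in Sec. II, and let $\varepsilon\to0$.*

*(a) If $\kappa>2\pi$ and $K>K_1$, let $m$ be the largest index with $K_m<K$. Then*

$$\Gamma=(1+o(1))\,(\beta_mK_m/\varepsilon)^{1/2}.$$

*(b) If $\kappa>2\pi$ and $K<K_1$, then*

$$c\,\varepsilon^{-2/5}\le\Gamma\le C\,\varepsilon^{-2/5}.$$

*(c) If $2\pi/j<\kappa<2\pi/(j-1)$ with $j\ge2$, then for every $K$*

$$\Gamma\le C\,\varepsilon^{-2/(2j+3)}.$$

*Also $\Gamma\ge c\,\varepsilon^{-2/(2j+3)}$, except possibly at the finitely many $\kappa$ for which $R_j(2\pi/j\kappa)=0$.*

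*Each lower bound holds along an entire periodic orbit of $F$.*

The periodic orbits in (b) and (c) are found with the Poincaré–Miranda theorem [16]. It states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $k$, its $k$th component is positive on one of the two $k$th faces and negative on the other.

### A. The regime of capture

For the lower bound in (a), write $u=\varepsilon^{-1/2}\varrho\,e^{i\phi}$. Over one period, uniformly on compact sets with $\varrho>0$,

$$\Delta x-\beta_m\to\cos\phi-\beta_m,\qquad\Delta u\to K\sin\kappa x+(i\omega-\varrho^2)e^{i\phi}.$$

The limit vanishes when

$$\phi=\arccos\beta_m,\qquad\varrho^2=\omega\cot\phi=\beta_mK_m,\qquad K\sin\kappa x=K_m .$$

The Jacobian in $(\phi,\varrho,x)$ is triangular, and it is nonsingular because $K>K_m$. By invariance of the degree, the zero persists for small $\varepsilon$. Since $\beta_m$ is a multiple of $2\pi/\kappa$, it is a fixed point of $F$, with the stated energy.

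For the upper bound, fix a small $\eta>0$. Choose a smooth periodic $A(\phi)$ such that

- $|A-1|\le\eta$ and $\omega|A'|\le\beta_mK_mA$ everywhere;
- $A'=A\cot\phi$ wherever $|\cos\phi|=\beta_l$ with $0\le l\le m$.

This is possible because $\omega|\cot\phi|\le\beta_mK_m$ at these finitely many angles, and $\log A$ can be supported in narrow intervals around them. For $W=rA(\phi)$, Eq. (3) gives

$$\dot W=g\,(A\cos\phi-A'\sin\phi)+\omega A'-\varepsilon r^2A+O(\lambda^{-1}).$$

The first term is resonant only where $|\cos\phi|=\beta_l$ with $l>m$, and those angles are passing.

Let $W$ attain its maximum over all complete orbits at a time $t_1$, where $r=\lambda$. By Eqs. (2) and (3), $r=\lambda(1+O(\eta))$ on $[t_1-\eta\lambda,t_1]$. Over this interval Eq. (10) gives

$$0\le\Delta W\le\int A\,(\beta_mK_m-\varepsilon r^2)\,dt+O(\sqrt\lambda).$$

Hence $\limsup\varepsilon\Gamma^2\le(1+O(\eta))\beta_mK_m$. Letting $\eta\to0$ proves (a).

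### B. The upper bounds without capture

In cases (b) and (c), all resonant angles in Eq. (15) are passing. We may assume that the attractor reaches large $r$. Let $E$ attain its maximum over complete orbits at a time $t_1$, where $r=\lambda$. For a small fixed $\eta$, the interval $[t_1-\eta\lambda,t_1]$ is an arc of size $\lambda$. Equations (10) and (15) give

$$0\le\Delta E\le C\lambda^{3/2-j}-c\,\varepsilon\lambda^3 .$$

Since $\Gamma\le\lambda+O(1)$, we obtain $\Gamma\le C\varepsilon^{-2/(2j+3)}$. For $j=1$ this is the upper bound in (b).

### C. Periodic orbits for $j=1$

Put $\lambda=(\delta/\varepsilon)^{2/5}$, with $\delta$ a small constant. We construct an orbit with $r\sim\lambda$ that goes from $(x,p)$ to $(-x,-p)$ in an integer time $N$. By symmetry it has period $2N$. The construction is in the spirit of the anti-integrable limit [17]. In terms of $Y$, the symmetry combined with the time shift is

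$$\Sigma(r,s,X)=(r,\ s+N-\pi r/\omega,\ -X).$$

List the resonant angles of $g$ in a half turn as $-\pi/2=\phi_0<\phi_1<\dots<\phi_L=\pi/2$. Here $L\ge3$, since $\beta_1<1$. For $0\le i<L$, let $v_i=v(\phi_i)$ and let $J_i$ be the corresponding function $J$.

By (J1), for each $i\ge1$ there is a closed interval $W_i$ at whose ends $I_i=J_i$ has opposite signs. By (J2), there are a closed interval $W_0$ of regular phases and a number $J^*$ such that $I_0=J_0-J^*$ has the same property. Choose

$$N=(\pi\lambda-2J^*\sqrt\lambda)/\omega+O(1).$$

An orbit launched at angle $\phi_i$ with label $Y$ starts at time $s+r\phi_i/\omega$. Its resonant phase is the linear form

$$\ell_i(Y)=\kappa\Big[X+\frac r\omega(\sin\phi_i-\phi_i\cos\phi_i)-s\cos\phi_i\Big],$$

and $\ell_i(v_i)=0$. Choose $e_i\in\ker\ell_i$ with third component one. For $0\le i<L$, launch an orbit at $\phi_i$ with

$$Y_i=(\lambda,0,0)+\sqrt\lambda\,\big[(a_i-J^*\delta_{i0})v_i+\xi_ie_i\big]+O(1),\qquad|a_i|,|\xi_i|\le1 .$$

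The $O(1)$ term is a multiple of a fixed vector outside $\ker\ell_i$. It is chosen, continuously in $\vartheta_i\in W_i$, so that $\ell_i(Y_i)=\vartheta_i$ modulo $2\pi$. At $\phi_L$ launch the symmetric image of the first orbit, with label $\Sigma Y_0$.

We require orbits $i$ and $i+1$ to coincide at the time $\lambda(\phi_i+\phi_{i+1})/2\omega$. At that time both have $\phi=(\phi_i+\phi_{i+1})/2+o(1)$, so Eq. (13) applies. Their mismatch in $Y$, divided by $\sqrt\lambda$, is continuous in the $3L$ unknowns $(\vartheta_i,a_i,\xi_i)$ and equals

$$(a_i+I_i)v_i+\xi_ie_i-(a_{i+1}-I_{i+1})v_{i+1}-\xi_{i+1}e_{i+1}+o(1)+O(\delta).\tag{18}$$

In the last equation, $(a,I,\xi)_L$ means $(a,I,\xi)_0$, $v_L$ means $v_0$, and $e_L$ is the image of $e_0$ under the linear part of $\Sigma$. The choice of $N$ has cancelled the remaining term $2J^*v_0$.

The main part of Eq. (18) is a fixed linear map $\Lambda$ of the $3L$ numbers $(I_i,a_i,\xi_i)$. We claim that $\Lambda$ is invertible. On its kernel, the third components give $\xi_0=\dots=\xi_{L-1}=-\xi_0$, so all $\xi_i$ vanish. Consecutive $v_i$ are independent, because $\tan\phi-\phi$ is strictly increasing on $(-\pi/2,\pi/2)$ and $v_0$ is parallel to $(0,1,0)$. Hence $a_i+I_i=a_i-I_i=0$ for every $i$, and the kernel is zero.

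Applying $\Lambda^{-1}$ turns Eq. (18) into

$$\big(I_i(\vartheta_i),\,a_i,\,\xi_i\big)_{0\le i<L}+o(1)+O(\delta).$$

For small $\delta$ and large $\lambda$ this map satisfies the Poincaré–Miranda conditions. At its zero the pieces form a single orbit, which is the required one. This proves (b).

### D. Periodic orbits for $j\ge2$

Assume $C_+\ne0$ and $\varepsilon\lambda^{j+3/2}\le\delta\le1$. We again seek an orbit that reaches its mirror image in an integer time. This time we balance the resonant gain against the loss, as in Melnikov's method [18].

We work in the variables of Eq. (14), in which

$$\dot x=\frac{p_x}r+O(\lambda^{-2}),\qquad\dot p_x=f(x)-\frac{\omega p_y}r+O(\lambda^{-1}).\tag{19}$$

Take $\lambda$ to be a multiple of $2\pi\omega/\kappa$. Launch an orbit at a time $s$ with

$$x=X_0,\qquad p_y=0,\qquad p_x>0,\qquad E=E_0=\lambda+e ,$$

where $e$ and $s$ are bounded and $|X_0|\le\lambda^{-1/4}$. On an arc of size $\lambda$, Eqs. (10) and (15) show that $E$ changes by $O(\lambda^{-1/2})$. So does $X$. Therefore $r=E_0-V+o(1)$ and $p_y=\omega x+o(1)$, and

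$$p_x^2=\big(E_0-V-\omega x+o(1)\big)\big(E_0-V+\omega x+o(1)\big).\tag{20}$$

*The duration of a half turn.* Let $x_*$ be the smallest zero of $E_0-V-\omega x$. Modulo $2\pi$, the phase $\kappa x_*$ depends only on $e$. It is regular for the resonance at $\phi=\pi/2$ exactly when this zero is simple, and every regular phase arises in this way. By (J2) we may restrict $e$ to a compact interval on which the phase is regular and $\mathcal J(e)=J(\kappa x_*)$ is continuous and nonconstant.

By Eq. (20), the orbit moves with $\dot x\ge c\sqrt{(x_*-x)/\lambda}$ until it enters a small fixed neighborhood of $x_*$. This takes a time $O(\lambda)$, as the estimates above require. In that neighborhood $\dot p_x\le-c$, by Eq. (19). So $p_x$ has a first zero $t_+$, which is transversal and depends continuously on the launch data, and $x(t_+)=x_*+o(1)$. Going backward gives a similar time $t_-$, with $x(t_-)=-x_*+o(1)$.

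At these times the original angle is $\pm\pi/2+O(1/\lambda)$. Apply the second component of Eq. (13) from each of them to the launch time. Since both $J$ and $v$ change sign under the reflection $(\phi_0,\vartheta)\to(-\phi_0,-\vartheta)$ at these two angles, the two delays are equal, and

$$t_+-t_-=\frac{\pi\lambda+2\sqrt\lambda\,\mathcal J(e)}\omega+o(\sqrt\lambda).\tag{21}$$

*The change of energy.* Where $|\phi|$ is bounded away from $\pi/2$, Eq. (19) gives

$$\frac{dt}{dx}=\Big(1-\frac{\omega^2x^2}{E_0^2}\Big)^{-1/2}+\frac{V(x)}{E_0}\,G\Big(\frac x{E_0}\Big)+o(\lambda^{-1})$$

with $G$ smooth. Since $V$ has zero mean, the second term integrates to $O(1/\lambda)$. Thus

$$x=\frac{E_0}\omega\sin\psi+o(1),\qquad\phi=\psi+O(\lambda^{-1}),\qquad\psi=\frac{\omega(t-s)}{E_0}.$$

The only resonant angles of Eq. (15) met between $t_-$ and $t_+$ are $\pm\phi_*$. Within a time $O(\sqrt\lambda)$ of the moments at which $\psi=\pm\phi_*$, and with $\tau$ the time from that moment divided by $\sqrt\lambda$,

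$$j\kappa x-2\pi t=\pm\mu E_0-2\pi s\mp\tfrac12j\kappa\omega\sin\phi_*\,\tau^2+o(1),$$

where

$$\mu=\frac{j\kappa}\omega(\sin\phi_*-\phi_*\cos\phi_*)>0 .$$

Split the integral of $(r/\lambda)^{1-j}\rho$ with the cutoff $\Theta_R$. The outer part is $O(\sqrt\lambda/R)$ by Eq. (9). In the inner part the nonresonant remainder contributes $O(1)$ by Eq. (6), and the resonant mode gives a truncated Fresnel integral. Letting $\lambda\to\infty$ and then $R\to\infty$, we find

$$\begin{gathered}\frac{E(t_+)-E(t_-)}{\lambda^{3/2-j}}=\operatorname{Re}\big[Z(E_0)\,e^{-2\pi is}\big]+o(1)+O(\delta),\\ Z(E_0)=Z_+e^{i\mu E_0}+Z_-e^{-i\mu E_0}.\end{gathered}\tag{22}$$

Here $Z_\pm$ are fixed nonzero multiples of $C_\pm$, so $Z_+\neq0$.

*The center of gyration.* Since $\dot X=O(\varepsilon\lambda^2)$,

$$X(t_+)+X(t_-)=2X_0+O(\lambda^{-1/2}).\tag{23}$$

*Closing the orbit.* The zeros of $Z$ are isolated, and $\mathcal J$ is continuous and nonconstant. There is therefore an interval $[e_1,e_2]$ with $\mathcal J(e_1)\ne\mathcal J(e_2)$ on which $Z\ne0$ and $\arg Z$ varies by less than $\pi/2$. Choose $s_1$ so that $\operatorname{Re}[Z(e)\exp(-2\pi is_1)]>0$ throughout this interval. At $s_1+\frac12$ the sign is opposite.

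These signs persist for $Z(\lambda+e)$ when $\exp(i\mu\lambda)$ lies in a small fixed neighborhood of one. The multiples $\lambda$ of $2\pi\omega/\kappa$ with this property have bounded gaps, because they are the return times of a circle rotation. We may thus take $\lambda=(\delta/\varepsilon)^{2/(2j+3)}-O(1)$.

Let $N$ be the integer nearest to $\big[\pi\lambda+\sqrt\lambda\,(\mathcal J(e_1)+\mathcal J(e_2))\big]/\omega$. On the box

$$e\in[e_1,e_2],\qquad s\in[s_1,s_1+\tfrac12],\qquad|X_0|\le\lambda^{-1/4},$$

Eqs. (21)–(23) show that the three functions

$$t_+-t_--N,\qquad E(t_+)-E(t_-),\qquad X(t_+)+X(t_-)$$

satisfy the Poincaré–Miranda conditions, for small $\delta$ and large $\lambda$. They have a common zero.

At that zero, the state at $t_+$ and the mirror image of the state at $t_-$ both have $p_x=0$ and $x=x_*+o(1)$, and they share $E$ and $X$. On $p_x=0$ at fixed $X$, we have $dE/dx=\omega+V'(x)+O(1/\lambda)>0$ near $x_*$. The two states therefore coincide. The orbit has period $2N$ and $r\sim\lambda$ throughout. This completes the proof of the theorem.

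## VI. Summary and discussion

Radiation confines the kicked particle at every field strength, so the growth of energy reported at weak field in Refs. [4,5] cannot continue indefinitely. The height of the attractor is set by the strongest available resonance. Without capture, a turn of the orbit yields at most an energy of order $\gamma^{3/2-j}$ and costs $\varepsilon\gamma^3$. The periodic orbits of Sec. V collect a gain of that order on every turn, which is why the exponents $2/(2j+3)$ are exact.

The cells of the web have a size of order $\omega/\kappa$ in velocity. For $\omega$ of order one, a web with many nonrelativistic cells therefore has $\kappa\gg2\pi$. With weak kicks, $K<\omega$, it falls under case (b). The largest sustainable Lorentz factor is then of order $(\tau_0/T)^{2/5}$, which is smaller by a power than the force-balance estimate.

The theorem has several limitations. It concerns the top of the attractor, and we have not shown that the periodic orbits are stable or that a particle starting on the web approaches them. The constants are not uniform in $\kappa,\omega,K$. The boundary parameters excluded in Sec. II are not treated, and at the zeros of $R_j$ only the upper bound is proved. Radiation during the kicks and quantum recoil lie outside the model.

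## References

[1] G. M. Zaslavskii, M. Yu. Zakharov, R. Z. Sagdeev, D. A. Usikov and A. A. Chernikov, Sov. Phys. JETP **64**, 294 (1986).

[2] D. W. Longcope and R. N. Sudan, Phys. Rev. Lett. **59**, 1500 (1987).

[3] H. Karimabadi and V. Angelopoulos, Phys. Rev. Lett. **62**, 2342 (1989).

[4] Y. Ashkenazy and L. P. Horwitz, Discrete Dyn. Nat. Soc. **4**, 283 (2000); arXiv:chao-dyn/9901015.

[5] Y. Ashkenazy and L. P. Horwitz, *The radiative kicked oscillator: a stochastic web or chaotic attractor?*, arXiv:chao-dyn/9905013.

[6] T. Katsouleas and J. M. Dawson, Phys. Rev. Lett. **51**, 392 (1983).

[7] A. A. Chernikov, G. Schmidt and A. I. Neishtadt, Phys. Rev. Lett. **68**, 1507 (1992).

[8] G. M. Zaslavskii, M. Ya. Natenzon, B. A. Petrovichev, R. Z. Sagdeev and A. A. Chernikov, Sov. Phys. JETP **66**, 496 (1987).

[9] A. P. Itin, A. I. Neishtadt and A. A. Vasiliev, Physica D **141**, 281 (2000).

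[10] A. I. Neishtadt and A. A. Vasiliev, *Destruction of adiabatic invariance at resonances in slow-fast Hamiltonian systems*, arXiv:nlin/0511050.

[11] D. Dolgopyat, *Repulsion from resonances*, Mém. Soc. Math. Fr. **128** (2012).

[12] A. A. Chernikov, T. Tél, G. Vattay and G. M. Zaslavsky, Phys. Rev. A **40**, 4072 (1989).

[13] P. W. Guilbert, A. C. Fabian and M. J. Rees, Mon. Not. R. Astron. Soc. **205**, 593 (1983).

[14] A. Deprit, Celest. Mech. **1**, 12 (1969).

[15] J. M. Greene and I. C. Percival, Physica D **3**, 530 (1981).

[16] C. Miranda, Boll. Un. Mat. Ital. (2) **3**, 5 (1940).

[17] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[18] V. K. Melnikov, Trans. Moscow Math. Soc. **12**, 1 (1963).
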